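# A common orthonormal basis for Beurling–Björck spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere and Neyt represented Beurling–Björck spaces as sequence spaces under the hypothesis that they contain a pair of dual Gabor windows. They left open whether every non-trivial space contains such a pair. We prove that it does. We then show that an arbitrary family of Beurling–Björck spaces on $\mathbb R^d$ is simultaneously represented by one orthonormal basis of $L^2(\mathbb R^d)$ if and only if the spaces have a non-zero element in common. In particular, we obtain sequence space representations and the isomorphic classification of all non-trivial Gelfand–Shilov spaces $\mathcal S^\mu_\tau$ and $\Sigma^\mu_\tau$.

## 1. Introduction

### The spaces

A *class* $\mathfrak w$ consists of a type, Beurling or Roumieu, and two continuous increasing functions $\omega,\eta:[0,\infty)\to[0,\infty)$. As in [DN], we require
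$$\omega(2t)=O(\omega(t)),\qquad \log t=O(\omega(t))\ \text{(Beurling)},\qquad \log t=o(\omega(t))\ \text{(Roumieu)},$$
and the same for $\eta$. We write $\omega(\xi)=\omega(|\xi|)$ and $\eta(x)=\eta(|x|)$. The phrase **for suitable $h$** means "for all $h>0$" in the Beurling case and "for some $h>0$" in the Roumieu case.

Put $\chi(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)\chi(-x\cdot\xi)\,dx$. Let $T_af=f(\cdot-a)$ and $M_bf(x)=\chi(b\cdot x)f(x)$.

The *Beurling–Björck space* $\mathcal S_{\mathfrak w}(\mathbb R^d)$ consists of the continuous $f\in L^1(\mathbb R^d)$ with
$$\sup_x|f(x)|e^{h\eta(x)}+\sup_\xi|\hat f(\xi)|e^{h\omega(\xi)}<\infty\quad\text{for suitable }h.$$
It is denoted $\mathcal S^{(\omega)}_{(\eta)}$ in the Beurling case and $\mathcal S^{\{\omega\}}_{\{\eta\}}$ in the Roumieu case. The space $\lambda_{\mathfrak w}$ consists of the sequences $(c_{k,l})_{k,l\in\mathbb N^d}$ with
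$$\sup_{k,l}|c_{k,l}|e^{h(\eta(k)+\omega(l))}<\infty\quad\text{for suitable }h.$$
Both carry the projective (Beurling) or inductive (Roumieu) limit topology.

The weights $\omega=t^{1/\mu}$, $\eta=t^{1/\tau}$, with $\mu,\tau>0$, give the Gelfand–Shilov spaces $\Sigma^\mu_\tau$ (Beurling) and $\mathcal S^\mu_\tau$ (Roumieu) [CCK]. These are non-trivial exactly when $\mu+\tau>1$ and $\mu+\tau\ge1$, respectively [GS]. See [N] for recent non-triviality criteria for more general weights.

### Previous results

Sequence space representations were obtained by Langenbruch for $\mu=\tau$ [L1] and for $\mathcal S^1_\tau$ [L2], and by Debrouwere for $\Sigma^1_\tau$ [D]. For rational $\mu/\tau$ they follow from work of Cappiello, Gramchev, Pilipović and Rodino [CGPR].

The most general results I know are those of Debrouwere and Neyt [DN], stated for $d=1$.

* They prove $\mathcal S_{\mathfrak w}\cong\lambda_{\mathfrak w}$ when $\mathcal S_{\mathfrak w}$ is *Gabor accessible*, that is, contains a pair of dual Gabor windows [DN, Theorem 5.1]. Using a theorem of Janssen [J], they verify this hypothesis when both weights are $o(t^2)$ (Beurling) or $O(t^2)$ (Roumieu). It also holds when one weight is non-quasianalytic. Whether it holds for every non-trivial space is left open, even for $\mathcal S^\mu_\tau$ [DN, Remark 4.3].
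* Using the Wilson basis of Daubechies, Jaffard and Journé [DJJ], they obtain one isomorphism that works for all weights that are $o(t)$ (Beurling) or $O(t)$ (Roumieu). This covers $\mathcal S^\mu_\tau$ for $\mu,\tau\ge1$. They have a similar result when one weight is non-quasianalytic [DN, Theorem 1.2, Corollaries 5.5 and 5.6].

### New results

**Theorem 1.** *Let $d\ge1$, let $\mathfrak W$ be any non-empty set of classes, and put $\mathcal S_{\mathfrak W}=\bigcap_{\mathfrak w\in\mathfrak W}\mathcal S_{\mathfrak w}(\mathbb R^d)$. The following are equivalent.*

**(a)** $\mathcal S_{\mathfrak W}\ne\{0\}$.

**(b)** *There are $\psi,\gamma\in\mathcal S_{\mathfrak W}$ such that*
$$f=\sum_{k,l\in\mathbb Z^d}\langle f,M_lT_{k/3}\gamma\rangle\, M_lT_{k/3}\psi\qquad\text{for all }f\in L^2(\mathbb R^d).$$

**(c)** *There are finitely many $\varphi_i\in\mathcal S_{\mathfrak W}$ such that the functions $M_lT_k\varphi_i$, $k,l\in\mathbb Z^d$, form a Parseval frame of $L^2(\mathbb R^d)$.*

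**(d)** *There is an orthonormal basis $(e_{k,l})_{k,l\in\mathbb N^d}$ of $L^2(\mathbb R^d)$ such that, for every $\mathfrak w\in\mathfrak W$, the map $f\mapsto(\langle f,e_{k,l}\rangle)_{k,l}$ is a topological isomorphism of $\mathcal S_{\mathfrak w}(\mathbb R^d)$ onto $\lambda_{\mathfrak w}$.*

For a single class, (a)$\Rightarrow$(b) settles the Gabor accessibility problem. The implication (a)$\Rightarrow$(d) gives simultaneous representations under the weakest possible hypothesis. In the next statement, $\Lambda_\infty$ and $\Lambda_0$ denote the power series spaces of infinite and finite type [MV, Chapter 29].

**Corollary 2.** *Let $\alpha$ be the non-decreasing rearrangement of $(\eta(k)+\omega(l))_{k,l\in\mathbb N^d}$. Whenever the space on the left is non-trivial,*
$$\mathcal S^{(\omega)}_{(\eta)}(\mathbb R^d)\cong\Lambda_\infty(\alpha),\qquad \mathcal S^{\{\omega\}}_{\{\eta\}}(\mathbb R^d)\cong\Lambda_0'(\alpha).$$
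*Two non-trivial spaces of the same type are isomorphic if and only if their sequences satisfy $\alpha\asymp\alpha'$. In particular,*
$$\Sigma^\mu_\tau(\mathbb R^d)\cong\Lambda_\infty\big(n^{\frac1{d(\mu+\tau)}}\big)\quad(\mu+\tau>1),\qquad \mathcal S^\mu_\tau(\mathbb R^d)\cong\Lambda_0'\big(n^{\frac1{d(\mu+\tau)}}\big)\quad(\mu+\tau\ge1).$$

For $\mathcal S^\mu_\tau$, the earlier results left open the case where $\min(\mu,\tau)<1/2$, $\max(\mu,\tau)<1$ and $\mu/\tau$ is irrational.

**Corollary 3.** *Let $\mu_0,\tau_0>0$ with $\mu_0+\tau_0\ge1$. One orthonormal basis represents, in the sense of (d), the Schwartz space, all $\mathcal S^\mu_\tau$ with $\mu\ge\mu_0$, $\tau\ge\tau_0$, and all $\Sigma^\mu_\tau$ with $\mu>\mu_0$, $\tau>\tau_0$.*

Theorem 1.2 of [DN] is the case $\mu_0=\tau_0=1$. No basis serves all non-trivial spaces at once, since $\mathcal S^{1/3}_{2/3}\cap\mathcal S^{2/3}_{1/3}=\{0\}$.

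Our construction involves a random choice. It does not decide whether the basis in (d) can be taken to be a Wilson basis.

### Plan of the proof

Until Section 7 we take $d=1$ and assume (a). Section 3 solves a Bézout equation for Zak transforms, which gives (b). Section 4 turns the solution into a finite sum of squares, which gives (c). After Section 5, the function space and the sequence space are isometrically complemented in each other. Section 6 combines a Koszul complex with a reflection to complete a Pełczyński decomposition, simultaneously for all classes.

## 2. The framework

For each weight $\eta$ there are $K,\kappa\ge1$ such that
$$\eta(s+t)\le K(1+\eta(s)+\eta(t)),\qquad \eta(rt)\le Kr^\kappa(1+\eta(t))\quad(r\ge1).\tag{2.1}$$
We choose $K,\kappa$ to work for both weights of a class. We also use that, for any given $m$,
$$e^{-h\eta(t)}+e^{-h\omega(t)}=O(t^{-m})\tag{2.2}$$
for large $h$ in the Beurling case, and for every $h>0$ in the Roumieu case.

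### 2.1. Graded spaces

A *graded space* is a Hilbert space with additional norms $\|\cdot\|_h=\|\cdot\|_{\mathfrak w,h}$, for $\mathfrak w\in\mathfrak W$ and $h>0$. These norms may take the value $\infty$ and are non-decreasing in $h$. Closed subspaces and finite orthogonal sums are graded in the obvious way.

A bounded operator $T$ between graded spaces is *admissible* if, for each $\mathfrak w\in\mathfrak W$, there are estimates
$$\|Tf\|_h\le C\|f\|_{h'}$$
with the following quantifiers. In the Beurling case, for every $h$ there are $h'$ and $C$. In the Roumieu case, for every $h'$ there are $h$ and $C$. Sums and compositions of admissible operators are admissible.

Write $H\simeq H'$ if there is a unitary $U:H\to H'$ with $U$ and $U^*$ admissible. Write $H\preceq H'$ if there is an isometry $J:H\to H'$ with $J$ and $J^*$ admissible. Both relations are transitive and compatible with finite sums. Moreover,
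$$H\preceq H'\quad\Longrightarrow\quad H'\simeq H\oplus Y\ \text{ for some graded space }Y.\tag{2.3}$$
Indeed, take $Y=\ker J^*$ and the map $f\mapsto(J^*f,f-JJ^*f)$.

We grade $L^2(\mathbb R^d)$ and $\ell^2(\mathbb N^d\times\mathbb N^d)$ by
$$\|f\|_h^2=\sum_{i=1}^d\Big(\|e^{h\eta(x_i)}f\|_2^2+\|e^{h\omega(\xi_i)}\hat f\|_2^2\Big),\qquad
\|c\|_h^2=\sum_{i=1}^d\sum_{k,l}|c_{k,l}|^2\big(e^{2h\eta(k_i)}+e^{2h\omega(l_i)}\big).\tag{2.4}$$

**Lemma 4.** *The norms (2.4) define the spaces $\mathcal S_{\mathfrak w}(\mathbb R^d)$ and $\lambda_{\mathfrak w}$, with their topologies.*

*Proof.* By (2.1), we may replace the coordinatewise weights by radial ones. The claim for sequences then follows from (2.2) and $\max(\eta,\omega)\le\eta+\omega\le2\max(\eta,\omega)$. By (2.2), the weighted supremum norms of $f$ and $\hat f$ control their weighted $L^2$ norms.

Conversely, Cauchy–Schwarz on the Fourier side gives $\|\nabla f\|_\infty\le C\|f\|_{h'}$, for large $h'$ (Beurling) or every $h'$ (Roumieu). For $0<r\le1$,
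$$|f(x)|\le Cr^{-d/2}\|f\|_{L^2(B(x,r))}+r\|\nabla f\|_\infty\le C\big(r^{-d/2}e^{-h'\eta(x)/K}+r\big)\|f\|_{h'}.$$
If $h'\ge K(1+d/2)h$, the choice $r=e^{-h\eta(x)}$ gives $|f(x)|\le Ce^{-h\eta(x)}\|f\|_{h'}$. The same argument applies to $\hat f$. ∎

Put
$$E=L^2(\mathbb R),\qquad A=\ell^2(\mathbb N^2).$$
By Lemma 4, statement (d) for $d=1$ will follow from $E\simeq A$.

For $\Delta\subset\mathbb Z$, grade $\ell^2(\Delta^2)$ by the formula in (2.4). If there is a bijection $\phi:\mathbb N\to\Delta$ with $1+|\phi(n)|\asymp1+n$, then (2.1) gives $\ell^2(\Delta^2)\simeq A$. Separating even and odd $k$ similarly gives
$$A\oplus A\simeq A.\tag{2.5}$$

### 2.2. Quasi-periodic functions

We use the Zak transform and its standard higher-degree analogues; see [G, Chapter 8] for degree one. Let $\mathbb I=[-\frac12,\frac12]$. For $n\in\mathbb Z$, let $L_n$ be the space of measurable functions on $\mathbb R^2$ with
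$$F(x+1,\xi)=\chi(n\xi)F(x,\xi),\qquad F(x,\xi+1)=F(x,\xi),$$
and with finite norm in $L^2(\mathbb I^2)$. The function $\chi(-nx\xi)F(x,\xi)$ is $1$-periodic in $x$. Define the partial Fourier coefficients
$$c_kF(x)=\int_{\mathbb I}F(x,\xi)\chi(-k\xi)\,d\xi,\qquad d_lF(\xi)=\int_{\mathbb I}F(x,\xi)\chi(-nx\xi-lx)\,dx,$$
and put
$$\|F\|_h^2=\sum_ke^{2h\eta(k)}\|c_kF\|_{L^2(\mathbb I)}^2+\sum_le^{2h\omega(l)}\|d_lF\|_{L^2(\mathbb I)}^2,$$
$$|F|_h=\sum_ke^{h\eta(k)}\|c_kF\|_{L^\infty(\mathbb I)}+\sum_le^{h\omega(l)}\|d_lF\|_{L^\infty(\mathbb I)}.$$

We grade $L_n$ by $\|\cdot\|_h$. Let $R_n$ be the space of continuous $F\in L_n$ such that, for each $\mathfrak w\in\mathfrak W$, $|F|_h<\infty$ for suitable $h$. A family in $R_n$ is *bounded* if, for each $\mathfrak w$, the supremum of $|F|_h$ over the family is finite for suitable $h$.

The coefficients $c_k$ and $d_l$ of a product are the convolutions of those of the factors. Young's inequality and (2.1) therefore give
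$$\|FG\|_h\le C|F|_{Kh}\|G\|_{Kh},\qquad |FG|_h\le C|F|_{Kh}|G|_{Kh}.\tag{2.6}$$
Thus $R_mR_n\subset R_{m+n}$, and multiplication by an element of $R_m$ is admissible from $L_n$ to $L_{n+m}$.

The following three maps preserve $\|\cdot\|_h$ and $|\cdot|_h$:

* complex conjugation, from $L_n$ to $L_{-n}$;
* the reflection $F\mapsto F(-x,\xi)$, from $L_n$ to $L_{-n}$;
* the parity map $F\mapsto\check F=F(-x,-\xi)$, from $L_n$ to $L_n$.

Let $L_n^\pm=\{F\in L_n:\check F=\pm F\}$, and let $E^+$ and $E^-$ be the even and odd functions in $E$. The reflection commutes with parity, so
$$L_{-1}^+\simeq L_1^+.\tag{2.7}$$

For $u=\sum u_{k,l}\chi(k\xi+lx)\in L_0$, the norm $\|u\|_h$ is the norm (2.4) of the coefficient sequence. Hence $L_0\simeq A$. We also use the Wiener norms
$$\|u\|_W=\sum|u_{k,l}|,\qquad \|u\|_{W,h}=\sum|u_{k,l}|\big(e^{h\eta(k)}+e^{h\omega(l)}\big).$$
We have $|u|_h\le\|u\|_{W,h}$ and $|u_{k,l}|\le|u|_he^{-h\max(\eta(k),\omega(l))}$. By (2.2), $R_0$ and its bounded families can therefore be described equally well by the norms $\|\cdot\|_{W,h}$. Elements of $R_0$ are smooth.

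**Lemma 5.** *The Zak transform $Zf(x,\xi)=\sum_kf(x-k)\chi(k\xi)$ gives $E\simeq L_1$ and maps $\mathcal S_{\mathfrak W}$ onto $R_1$. For $m\ge0$,*
$$L_{2m+1}^\pm\simeq E^\pm\oplus E^{\oplus m}.\tag{2.8}$$

*Proof.* For $n\ge1$ and $(f_j)_{j\in\mathbb Z/n\mathbb Z}\in E^{\oplus n}$, put
$$F(x,\xi)=\sum_{k\in\mathbb Z}f_k(x-k/n)\chi(k\xi).$$
Quasi-periodicity is equivalent to $c_kF(x+1)=c_{k-n}F(x)$. For each $j$, the intervals $\mathbb I-k/n$ with $k\equiv j\pmod n$ tile $\mathbb R$. So $(f_j)\mapsto F$ is a unitary map onto $L_n$. Direct calculation gives
$$c_kF(x)=f_k(x-k/n),\qquad d_lF(\xi)=\sum_{j\bmod n}\chi(-lj/n)\hat f_j(n\xi+l).\tag{2.9}$$
Almost every real number lies in $n\mathbb I+l$ for exactly $n$ consecutive integers $l$. Parseval's identity on $\mathbb Z/n\mathbb Z$ thus gives, for measurable $\phi\ge0$,
$$\sum_l\int_{\mathbb I}\phi(n\xi+l)|d_lF(\xi)|^2\,d\xi=\sum_{j\bmod n}\int_{\mathbb R}\phi\,|\hat f_j|^2.$$
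For $x,\xi\in\mathbb I$ we have $1+|x-k/n|\asymp1+|k|$ and $1+|n\xi+l|\asymp1+|l|$. By (2.1), the unitary and its inverse are admissible.

For $n=1$ the map is $Z$, and (2.9) reads $c_kZf(x)=f(x-k)$ and $d_lZf(\xi)=\hat f(\xi+l)$. With (2.1) and (2.2), this gives $Z\mathcal S_{\mathfrak W}=R_1$.

Finally, $\check F$ corresponds to $(f_{-j}(-\,\cdot))_j$. For $n=2m+1$, the map $F\mapsto(f_0,\sqrt2f_1,\dots,\sqrt2f_m)$ therefore gives (2.8). ∎

## 3. Dual windows

Let $\theta F(x,\xi)=F(x+\frac13,\xi)$. By (2.1), $\theta$ preserves each $R_n$. On $R_0$ it preserves the Wiener norms and satisfies $\theta^3=\mathrm{id}$.

**Proposition 6.** *There are $\Psi,\Gamma\in R_1$ such that*
$$\sum_{r=0}^2\theta^r(\Psi\overline\Gamma)=1.\tag{3.1}$$

Passing from lower bounds to a Bézout identity by $L^2$ estimates goes back to Hörmander [H]. Our functions need not be analytic, so we apply this method to polynomial approximations, one scale at a time. We use the following case of Skoda's division theorem [S, Théorème 1], with $n=2$, $\alpha=3/2$ and zero weight. Here $|\cdot|$ is the Euclidean norm.

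**Skoda's theorem.** *Let $\Omega\subset\mathbb C^2$ be a pseudoconvex open set. Let $f=(f_1,\dots,f_p)$, $p\ge3$, be holomorphic on $\Omega$ with $\int_\Omega|f|^{-8}<\infty$. Then there is a holomorphic $b=(b_1,\dots,b_p)$ with*
$$\sum_if_ib_i=1,\qquad\int_\Omega|b|^2|f|^{-6}\le3\int_\Omega|f|^{-8}.$$

*Proof of Proposition 6.* We say that a trigonometric polynomial has degree at most $(X,Y)$ if its coefficients are supported in $|k|\le X$, $|l|\le Y$. We identify it with a Laurent polynomial in $z=\chi(\xi)$ and $w=\chi(x)$. Constants $C$ do not depend on the scale $j$ introduced below.

**Step 1. The scales.** Fix $g\in\mathcal S_{\mathfrak W}$ with $\|g\|_2=1$. For $t=(a,b)\in[0,1]^2$ put
$$F_t=Z(M_bT_ag),\qquad u_{t,t'}=F_t\overline{F_{t'}}.$$
These are bounded families in $R_1$ and $R_0$. In particular, $\|u_{t,t'}\|_W\le C$. Also
$$u_{t,t}(x,\xi)=|Zg(x-a,\xi-b)|^2,\tag{3.2}$$
and this function has mean $1$.

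For $j\ge1$, let $X_j$ and $Y_j$ be the least positive integers such that, for all $t,t'$,
$$\sum_{|k|>X_j}\sum_l|(u_{t,t'})_{k,l}|\le e^{-2^j},\qquad \sum_{|l|>Y_j}\sum_k|(u_{t,t'})_{k,l}|\le e^{-2^j}.$$
These numbers depend only on $g$, and not on a class.

Fix a class. If $X_j>1$, minimality gives $e^{-2^j}\le C_he^{-h\eta(X_j)}$ for suitable $h$. So $\eta(X_j)$ is $o(2^j)$ in the Beurling case and $O(2^j)$ in the Roumieu case. The same holds for $\omega(Y_j)$. In both cases,
$$\log X_j+\log Y_j=o(2^j).\tag{3.3}$$

Put $\tilde X_j=4003\sum_{i\le j}X_i$ and $\tilde Y_j=4003\sum_{i\le j}Y_i$. Summing a geometric series gives $\tilde X_j\le C\max_{i\le j}2^{(j-i)/(2\kappa)}X_i$. By (2.1),
$$2^{-j}\eta(\tilde X_j)\le C\max_{i\le j}\,2^{-(j-i)/2}\,2^{-i}(1+\eta(X_i)).$$
Arguing in the same way for $\tilde Y_j$, we obtain
$$\eta(\tilde X_j)+\omega(\tilde Y_j)=o(2^j)\ \text{ (Beurling)},\qquad \eta(\tilde X_j)+\omega(\tilde Y_j)=O(2^j)\ \text{ (Roumieu)}.\tag{3.4}$$

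Let $u^j_{t,t'}$ be the Fourier partial sum of $u_{t,t'}$ of degree $(X_j,Y_j)$.

**Step 2. A random window.** Let $D_q=2^{-q}\{0,\dots,2^q-1\}^2$. Take independent random variables $\zeta_{q,t,p}$, uniformly distributed on the unit disc, and put
$$\Psi=\sum_{q\ge1}8^{-q}\sum_{t\in D_q}\sum_{p=0}^2\zeta_{q,t,p}\,\chi(px)F_t.$$
The absolute values of the coefficients sum to at most $3$. Hence $\Psi\in R_1$ for every outcome.

Let $\mathcal I=\{0,1,2\}\times\bigcup_qD_q$. For $i=(r,t')\in\mathcal I$ define
$$f_i=\theta^r(\Psi\overline{F_{t'}}),\qquad f_i^j=\theta^r\Big(\sum_{q,t,p}8^{-q}\zeta_{q,t,p}\,\chi(px)\,u^j_{t,t'}\Big).$$
Then $f_i^j$ has degree at most $(X_j,3Y_j)$, and
$$\|f_i\|_W+\|f_i^j\|_W\le C,\qquad\|f_i-f_i^j\|_W\le6e^{-2^j}.\tag{3.5}$$

Write $\sigma=2^j/1000$. By (3.3), for large $j$ we have $\sigma\ge1$ and $X_j,Y_j\le e^\sigma$. Choose $q=q(j)$ with
$$\max(X_j,Y_j)<2^q\le2e^\sigma.$$
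Put $\mathcal I_j=\{0,1,2\}\times D_q$ and
$$\Omega_j=\{(z,w)\in(\mathbb C\setminus\{0\})^2:\ |\log|z||<\sigma/X_j,\ \ |\log|w||<\sigma/Y_j\}.$$
On $\Omega_j$ we have $|f_i^j|\le Ce^{4\sigma}$. We claim that almost surely, for all large $j$,
$$\max_{i\in\mathcal I_j}|f_i^j|\ge e^{-45\sigma}\quad\text{everywhere on }\Omega_j.\tag{3.6}$$

Fix $(z,w)\in\Omega_j$ and let $\nu=\chi(1/3)$. By (3.2) and the choice of $q$, the average of the Laurent polynomials $u^j_{t,t}$ over $t\in D_q$ is identically $1$. So for each $r\in\{0,1,2\}$ there is a non-random $t_r\in D_q$ with
$$|u^j_{t_r,t_r}(z,\nu^rw)|\ge1.$$
Let $\mathcal T=\{t_0,t_1,t_2\}$, a set with at most three elements. Condition on all the random variables except the $\zeta_{q,t,p}$ with $q=q(j)$ and $t\in\mathcal T$. Put
$$y_{t,r}=\sum_{p=0}^2\zeta_{q,t,p}\,\nu^{rp}w^p\qquad(t\in\mathcal T,\ r=0,1,2).$$
For each $t$, this linear change of variables has real Jacobian $27|w|^6\ge e^{-6\sigma}$. The $y_{t,r}$ therefore have joint density at most $e^{18\sigma}$. They also satisfy $|y_{t,r}|\le3e^{2\sigma}$.

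The number $f^j_{(r,t_r)}(z,w)$ is a complex affine function of $(y_{t,r})_{t\in\mathcal T}$ alone, for this value of $r$. Its coefficient at $y_{t_r,r}$ has modulus at least $8^{-q}\ge e^{-3\sigma}/8$.

Consider the event that these three numbers all have modulus at most $\delta$. Once the other $y$'s are fixed, this event confines each of the three distinct variables $y_{t_r,r}$ to a disc of radius $8e^{3\sigma}\delta$. There are at most six other $y$'s. By Fubini's theorem,
$$\mathbb P\Big(\max_{i\in\mathcal I_j}|f_i^j(z,w)|\le\delta\Big)\le Ce^{18\sigma}(e^{4\sigma})^6(e^{6\sigma}\delta^2)^3=Ce^{60\sigma}\delta^6.$$
For $\delta=2e^{-45\sigma}$, this is at most $Ce^{-210\sigma}$.

In the coordinates $(\log z,\log w)$, the domain $\Omega_j$ is parametrized by a box in $\mathbb R^4$ with two sides of length $2\pi$ and two of length at most $2\sigma$. On this box each $f_i^j$ has Lipschitz constant at most $C(X_j+Y_j)e^{4\sigma}$, which is at most $e^{6\sigma}$ for large $j$. The box has an $e^{-51\sigma}$-net with at most $Ce^{206\sigma}$ points.

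If (3.6) fails, then $\max_{i\in\mathcal I_j}|f_i^j|\le2e^{-45\sigma}$ at some point of the net. This has probability at most $Ce^{-4\sigma}$, which is summable in $j$. The Borel–Cantelli lemma proves the claim. We fix an outcome for which (3.6) holds for all large $j$.

**Step 3. An approximate inverse at each scale.** For a family $b=(b_i)_{i\in\mathcal I}$, write $\|b\|_W=\sum_i\|b_i\|_W$ and $f\cdot b=\sum_if_ib_i$. We claim that for large $j$ there is a family $b^j$ of trigonometric polynomials of degree at most $(4000X_j,4000Y_j)$, with $b_i^j=0$ for $i\notin\mathcal I_j$, such that
$$\|b^j\|_W\le e^{2^j/4},\qquad\|1-f\cdot b^j\|_W\le e^{-3\cdot2^j/4}.\tag{3.7}$$

The product of annuli $\Omega_j$ is pseudoconvex and has volume at most $\pi^2e^{4\sigma}$. Since $\#\mathcal I_j\le12e^{2\sigma}$, for large $j$ the Euclidean norm of $(f_i^j)_{i\in\mathcal I_j}$ lies between $e^{-45\sigma}$ and $e^{6\sigma}$ on $\Omega_j$. Skoda's theorem gives holomorphic functions $b_i$, $i\in\mathcal I_j$, with
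$$\sum_if_i^jb_i=1,\qquad\int_{\Omega_j}\sum_i|b_i|^2\le Ce^{(36+360+4)\sigma}=Ce^{400\sigma}.$$

Put $a=\sigma/X_j$ and $a'=\sigma/Y_j$. Both lie in $[e^{-\sigma},\sigma]$. The monomials $z^kw^l$ are orthogonal in $L^2(\Omega_j)$, and
$$\int_{e^{-a}<|z|<e^a}|z|^{2k}=2\pi\int_{-a}^ae^{(2k+2)v}\,dv\ge\pi ae^{a|k+1|}\ge e^{-2\sigma}e^{a|k|}.$$
The same bound holds in $w$. So the Laurent coefficients satisfy
$$|(b_i)_{k,l}|\le Ce^{202\sigma}e^{-(a|k|+a'|l|)/2}.$$
We have $\sum_ke^{-a|k|/4}\le1+8/a\le9e^\sigma$, and likewise for $a'$. Hence, for large $j$,
$$\sum_{i,k,l}|(b_i)_{k,l}|\,e^{(a|k|+a'|l|)/4}\le Ce^{206\sigma}\le e^{207\sigma}.$$
Let $b^j$ be the truncation of $b$ to degree $(4000X_j,4000Y_j)$. Then $\|b^j\|_W\le e^{207\sigma}$ and $\|b-b^j\|_W\le e^{-793\sigma}$. Finally,
$$1-f\cdot b^j=f^j\cdot(b-b^j)+(f^j-f)\cdot b^j.$$
By (3.5), this has Wiener norm at most $Ce^{-793\sigma}$. This proves (3.7).

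**Step 4. Combining the scales.** Fix a large $j_0$ and put $B^{j_0}=0$. For $j>j_0$ define
$$p_j=1-f^j\cdot B^{j-1},\qquad B^j=B^{j-1}+p_jb^j.$$
At step $j$ the degree increases by at most $(4001X_j,4003Y_j)$. So $B^j$ has degree at most $(\tilde X_j,\tilde Y_j)$.

The errors $\rho_j=1-f\cdot B^j$ satisfy
$$p_j=\rho_{j-1}+(f-f^j)\cdot B^{j-1},\qquad \rho_j=p_j(1-f\cdot b^j)-(f-f^j)\cdot B^{j-1}.$$
Write $s=2^j$. Suppose that $\|B^{j-1}\|_W\le e^{s/6}$ and $\|\rho_{j-1}\|_W\le1$, as is the case for $j=j_0+1$. Then $\|(f-f^j)\cdot B^{j-1}\|_W\le6e^{-5s/6}$, and so $\|p_j\|_W\le2$. Since $j_0$ is large, (3.7) gives
$$\|B^j\|_W\le e^{s/6}+2e^{s/4}\le e^{s/3},\qquad\|\rho_j\|_W\le2e^{-3s/4}+6e^{-5s/6}\le e^{-2s/3}.$$
By induction these bounds hold for all $j>j_0$. For $j\ge j_0+2$ they give $\|p_j\|_W\le2e^{-s/3}$, and therefore
$$\|B^j-B^{j-1}\|_W\le2e^{-2^j/12}.$$
Combining this with the degree bound,
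$$\sum_i\|B_i^j-B_i^{j-1}\|_{W,h}\le2e^{-2^j/12}\big(e^{h\eta(\tilde X_j)}+e^{h\omega(\tilde Y_j)}\big).$$
By (3.4), the right side is summable in $j$ for each class and suitable $h$. So $B^j$ converges to a family $B$ with $\sum_i\|B_i\|_{W,h}<\infty$ for each class and suitable $h$. Since $\rho_j\to0$,
$$\sum_{(r,t)\in\mathcal I}\theta^r(\Psi\overline{F_t})\,B_{(r,t)}=1.\tag{3.8}$$

By (2.6), the function
$$\Gamma=\frac13\sum_{(r,t)\in\mathcal I}F_t\,\overline{\theta^{-r}B_{(r,t)}}$$
belongs to $R_1$. On $R_0$ we have $(1+\theta+\theta^2)\theta^r=1+\theta+\theta^2$. Applying $1+\theta+\theta^2$ to (3.8) therefore gives (3.1). ∎

## 4. A finite sum of squares

The algebra $R_0$ is in general not closed under inverses or square roots of positive functions. So we cannot normalize $\Psi$ in the usual way. The following lemma, in the spirit of the Fejér–Riesz theorem, is a substitute.

**Lemma 7.** *If $u\in R_0$ is real and $\|u\|_W\le\frac12$, then $2+u=|b_1|^2+|b_2|^2$ with $b_1,b_2\in R_0$.*

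*Proof.* Let $P_1$ be the Fourier multiplier whose symbol is $\frac12$ at the origin, $1$ on the rest of $\{k\ge0,\ l\ge0\}$, and $0$ elsewhere. Let $P_2$ be the Fourier projection onto $\{k>0,\ l<0\}$. For real $y$,
$$2\operatorname{Re}(P_1y+P_2y)=y,\qquad\|P_1y\|_W+\|P_2y\|_W=\tfrac12\|y\|_W.$$
The second identity also holds for $\|\cdot\|_{W,h}$. Put $Q(y)=|P_1y|^2+|P_2y|^2$. Then
$$|1+P_1y|^2+|1+P_2y|^2=2+y+Q(y).$$
So it suffices to find a real $y\in R_0$ with $y=u-Q(y)$.

For real $y,y'$ in the closed unit ball of $\|\cdot\|_W$,
$$\|Q(y)\|_W\le\tfrac14,\qquad\|Q(y)-Q(y')\|_W\le\tfrac12\|y-y'\|_W.$$
Hence the iterates $y_0=0$, $y_{n+1}=u-Q(y_n)$ stay in this ball and converge to a solution $y$.

If $(k,l)$ and $(k',l')$ lie in the same closed quadrant, then $|k-k'|\le\max(|k|,|k'|)$ and $|l-l'|\le\max(|l|,|l'|)$. Therefore
$$e^{h\eta(k-k')}\le e^{h\eta(k)}+e^{h\eta(k')},\qquad e^{h\omega(l-l')}\le e^{h\omega(l)}+e^{h\omega(l')}.$$
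It follows that
$$\|Q(y_n)\|_{W,h}\le2\sum_{i=1}^2\|P_iy_n\|_W\|P_iy_n\|_{W,h}\le\tfrac12\|y_n\|_{W,h}.$$
By induction, $\|y_n\|_{W,h}\le2\|u\|_{W,h}$ for every class and every $h$. Fatou's lemma gives the same bound for $y$. So $y\in R_0$. ∎

**Proposition 8.** *There are finitely many $\Phi_i\in R_1$ with $\sum_i|\Phi_i|^2=1$. Consequently $E\preceq A$.*

*Proof.* Put
$$S_\pm=\tfrac14\sum_{r=0}^2|\theta^r(\Psi\pm\Gamma)|^2,\qquad S=S_++S_-.$$
These functions lie in $R_0$. By (3.1), $S_+-S_-=1$, so $S\ge1$.

Choose $c>0$ with $2c<1/\max S$. The function $(1/S-2c)^{1/2}$ is smooth and periodic, so it is a limit of real trigonometric polynomials in $\|\cdot\|_W$. Hence there is a real trigonometric polynomial $p$ such that $v=1-(p^2+2c)S\in R_0$ satisfies $\|v\|_W\le c/2$. Now
$$1=p^2S+c\,(2+v/c)\,S_++c\,(2-v/c)\,S_-.$$
Apply Lemma 7 to $\pm v/c$ and expand. Since $R_0R_1\subset R_1$, this writes $1$ as a finite sum $\sum_i|\Phi_i|^2$ with $\Phi_i\in R_1$.

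The map $F\mapsto(F\overline{\Phi_i})_i$ is an isometry from $L_1$ into a finite sum of copies of $L_0$. Its adjoint is $(u_i)\mapsto\sum_iu_i\Phi_i$. Both are admissible by (2.6). Since $L_1\simeq E$ and $L_0\simeq A$, (2.5) gives $E\preceq A$. ∎

## 5. An isometric copy of the sequence space

**Proposition 9.** $A\preceq E$.

*Proof.* We apply symmetric (Löwdin) orthogonalization to a Gabor system whose index set has large gaps. Let
$$\Delta_j=\mathbb Z\cap[4^j,2\cdot4^j),\qquad\Delta=\bigcup_{j\ge0}\Delta_j.$$
The $n$-th element of $\Delta$ is comparable to $1+n$, so $\ell^2(\Delta^2)\simeq A$. Define $V:\ell^2(\Delta^2)\to L_1$ by
$$Vc=\Psi\,p_c,\qquad p_c=\sum_{k,l\in\Delta}c_{k,l}\,\chi(k\xi+3lx).$$
By (2.1) and (2.6), $V$ and $V^*$ are admissible.

By (3.1), the continuous periodic function $\frac13\sum_r\theta^r|\Psi|^2$ has a positive minimum $m$. Since $\theta p_c=p_c$, it follows that $\|Vc\|^2\ge m\|c\|^2$. Thus $G=V^*V\ge m$, and $J=VG^{-1/2}$ is an isometry with adjoint $G^{-1/2}V^*$. It remains to show that $G^{-1/2}$ is admissible.

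With $u=|\Psi|^2\in R_0$, the matrix entries of $G$ are $u_{k-k',\,3(l-l')}$. Let $\Pi_j$ be the coordinate projection onto $\Delta_j\times\Delta$, and put
$$G_0=\sum_j\Pi_jG\Pi_j,\qquad D=\sum_j\min\big(e^{h\eta(4^j)},N\big)\Pi_j,$$
where $N\ge1$ is a truncation parameter. Then $G_0\ge m$, and $D$ commutes with $G_0$.

If $k\in\Delta_j$ and $k'\in\Delta\setminus\Delta_j$, then $4^j\le k\le2|k-k'|$. Schur's test therefore gives
$$\|D(G-G_0)\|\le\sum_{k,l}e^{h\eta(2k)}|u_{k,l}|=:C_h.$$
This constant does not depend on $N$. It is finite for all $h$ in the Beurling case, and for all small $h$ in the Roumieu case.

The formula $G^{-1/2}=\frac2\pi\int_0^\infty(G+t^2)^{-1}dt$ and the resolvent identity give
$$DG^{-1/2}=G_0^{-1/2}D-\frac2\pi\int_0^\infty(G_0+t^2)^{-1}D(G-G_0)(G+t^2)^{-1}\,dt.$$
Hence
$$\|DG^{-1/2}c\|\le m^{-1/2}\|Dc\|+m^{-3/2}C_h\|c\|.$$
Let $N\to\infty$. On $\Delta_j$ we have $\eta(4^j)\le\eta(k)\le\eta(2\cdot4^j)$. By (2.1), we obtain the required estimates for the part of the norm that involves $\eta(k)$.

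The same argument, with the projections onto $\Delta\times\Delta_j$, treats the part that involves $\omega(l)$. ∎

## 6. The orthonormal basis

We now have $A\preceq E\preceq A$. For a single class, [DN] concludes from mutual complementation by a theorem of Vogt. We need one unitary operator for all classes, and obtain it from the following absorption property. As in the construction of Wilson bases, a reflection of phase space is essential.

**Proposition 10.** *There is a graded space $X\preceq A$ with $X\simeq X\oplus E$.*

*Proof.* Replace each $\Phi_i$ in Proposition 8 by the two functions $(\Phi_i\pm\check\Phi_i)/2$. By the parallelogram law, the sum of the squared moduli is still $1$. Now take the products over all ordered pairs of the resulting functions. We obtain $\Xi_1,\dots,\Xi_N\in R_2$ and signs $\varepsilon_i$ with
$$\check\Xi_i=\varepsilon_i\Xi_i,\qquad\sum_{i=1}^N|\Xi_i|^2=1.$$
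For $I\subset\{1,\dots,N\}$ put $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. For $n=\pm1$ define
$$H_n^{\rm ev}=\bigoplus_{|I|\text{ even}}L_{n+2|I|}^{\varepsilon_I},\qquad H_n^{\rm odd}=\bigoplus_{|I|\text{ odd}}L_{n+2|I|}^{\varepsilon_I}.$$
We first show that
$$H_n^{\rm ev}\simeq H_n^{\rm odd}.\tag{6.1}$$

We use the standard unitary splitting of the Koszul complex. For $v\in\mathbb C^N$, let $\delta_v$ be exterior multiplication by $v$ on $\bigwedge\mathbb C^N$. Then $\delta_v^2=0$ and $\delta_v\delta_v^*+\delta_v^*\delta_v=|v|^2$. If $|v|=1$, the operator $\delta_v+\delta_v^*$ is therefore a self-adjoint unitary that exchanges even and odd degrees. In the standard basis, indexed by the sets $I$, its only non-zero entries are $\pm v_i$ from $I$ to $I\cup\{i\}$ and $\pm\overline{v_i}$ from $I\cup\{i\}$ to $I$, where $i\notin I$.

Apply this operator pointwise, with $v=(\Xi_i(x,\xi))_i$. For $i\notin I$, multiplication by $\Xi_i$ maps $L_{n+2|I|}^{\varepsilon_I}$ into $L_{n+2|I|+2}^{\varepsilon_I\varepsilon_i}$, and multiplication by $\overline{\Xi_i}$ maps in the opposite direction. These maps are admissible by (2.6). This proves (6.1).

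Next we compare $n=1$ with $n=-1$, summand by summand. If $I\ne\emptyset$, then (2.8) gives
$$L_{1+2|I|}^{\varepsilon_I}\simeq L_{-1+2|I|}^{\varepsilon_I}\oplus E.$$
If $I=\emptyset$, then (2.7) gives $L_1^+\simeq L_{-1}^+$, with no extra copy of $E$. There are $M=2^{N-1}$ sets $I$ of each parity. Hence
$$H_1^{\rm ev}\simeq H_{-1}^{\rm ev}\oplus E^{\oplus(M-1)},\qquad H_1^{\rm odd}\simeq H_{-1}^{\rm odd}\oplus E^{\oplus M}.$$
Put $X=H_1^{\rm ev}$. Using (6.1) twice,
$$X\simeq H_1^{\rm odd}\simeq H_{-1}^{\rm odd}\oplus E^{\oplus M}\simeq H_{-1}^{\rm ev}\oplus E^{\oplus M}\simeq X\oplus E.$$

Finally, by (2.8), $X$ is equivalent under $\simeq$ to a finite sum of copies of $E^+$, $E^-$ and $E$. Since $E^\pm\preceq E\preceq A$, (2.5) gives $X\preceq A$. ∎

**Proposition 11.** $E\simeq A$.

*Proof.* We use Pełczyński's decomposition method. By Proposition 10 and (2.3), $A\simeq X\oplus Y$ for some $Y$. Hence
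$$A\oplus E\simeq X\oplus E\oplus Y\simeq X\oplus Y\simeq A.$$
By Proposition 9 and (2.3), $E\simeq A\oplus Y'$ for some $Y'$. Hence, by (2.5),
$$A\oplus E\simeq A\oplus A\oplus Y'\simeq A\oplus Y'\simeq E.\qquad∎$$

## 7. Proofs of the main results

*Proof of Theorem 1.* Each of (b) and (c) clearly implies (a). If (d) holds, then $e_{0,0}\in\mathcal S_{\mathfrak W}$, because its coefficient sequence lies in every $\lambda_{\mathfrak w}$. So (d) also implies (a).

Assume (a), and first let $d=1$. Put $\psi=Z^{-1}\Psi$, $\gamma=Z^{-1}\Gamma$ and $\varphi_i=Z^{-1}\Phi_i$. By Lemma 5, these functions lie in $\mathcal S_{\mathfrak W}$. For $k,l\in\mathbb Z$ and $r\in\{0,1,2\}$,
$$Z(M_lT_{k-r/3}\psi)=\chi(lx-k\xi)\,\theta^r\Psi,$$
and similarly for $\gamma$ and $\varphi_i$. Expanding $Zf\cdot\overline{\theta^r\Gamma}$ in a Fourier series gives
$$Z\Big(\sum_{k,l}\langle f,M_lT_{k-r/3}\gamma\rangle M_lT_{k-r/3}\psi\Big)=Zf\cdot\theta^r(\Psi\overline\Gamma).$$
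Summing over $r$ and using (3.1) proves (b). In the same way,
$$\sum_{i,k,l}|\langle f,M_lT_k\varphi_i\rangle|^2=\sum_i\int_{\mathbb I^2}|Zf|^2|\Phi_i|^2=\|f\|_2^2,$$
which is (c).

Proposition 11 gives a unitary $U:E\to A$ with $U$ and $U^*$ admissible. Let $e_{k,l}$ be the preimages under $U$ of the unit vectors. Lemma 4 then gives (d).

Now let $d>1$ and $0\ne g\in\mathcal S_{\mathfrak W}$. Choose $x'\in\mathbb R^{d-1}$ such that $g_1=g(\cdot,x')\ne0$. Then
$$\hat g_1(\xi_1)=\int\hat g(\xi_1,\xi')\chi(x'\cdot\xi')\,d\xi'.$$
We have $\eta(x)\ge\eta(x_1)$ and $2\omega(\xi)\ge\omega(\xi_1)+\omega(\xi')$. So (2.2) shows that $g_1\in\mathcal S_{\mathfrak w}(\mathbb R)$ for every $\mathfrak w\in\mathfrak W$, and the one-dimensional results apply.

By (2.1), a tensor product of $d$ functions in $\mathcal S_{\mathfrak w}(\mathbb R)$ lies in $\mathcal S_{\mathfrak w}(\mathbb R^d)$. Tensor products of the one-dimensional windows thus give (b) and (c).

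For (d), take $U^{\otimes d}$. The $i$-th summand of either norm in (2.4) is unchanged by unitary operators acting in the other variables. Apply the estimates for $U$ and $U^*$ in the $i$-th variable, and integrate or sum over the others. This shows that $U^{\otimes d}$ and its inverse are admissible. Lemma 4 completes the proof. ∎

*Proof of Corollary 2.* Apply Theorem 1 to a single class. After rearranging the indices, $\lambda_{\mathfrak w}$ is $\Lambda_\infty(\alpha)$ in the Beurling case and the strong dual of $\Lambda_0(\alpha)$ in the Roumieu case. These power series spaces are nuclear by (2.2), and hence reflexive. Two power series spaces of the same type are isomorphic exactly when their exponent sequences satisfy $\alpha\asymp\alpha'$ [MV, Proposition 29.1]. Finally, as $s\to\infty$,
$$\#\{(k,l)\in\mathbb N^d\times\mathbb N^d:\ |k|^{1/\tau}+|l|^{1/\mu}\le s\}\asymp s^{d(\mu+\tau)}.$$
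So $\alpha_n\asymp n^{1/(d(\mu+\tau))}$ for the Gelfand–Shilov spaces. ∎

*Proof of Corollary 3.* The Schwartz space is the Beurling space with $\omega=\eta=\log(1+t)$. All the listed spaces contain $\mathcal S^{\mu_0}_{\tau_0}\ne\{0\}$, so Theorem 1 applies. ∎
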